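\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim}{Claim}
\newtheorem*{repmain}{Theorem \ref{main}}
\newtheorem*{repzfc}{Corollary \ref{zfc-cor}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\MM}{\mathcal M}
\newcommand{\nik}{\mathfrak{nik}}
\newcommand{\gr}{\mathfrak{gr}}
\newcommand{\vhs}{\mathfrak{vhs}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\non}{non}
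\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\suc}{succ}
\DeclareMathOperator{\st}{St}

\begin{document}

\title{The Nikodym number can be smaller than the Grothendieck number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\nik$ and $\gr$ be the least sizes of infinite Boolean algebras with the Nikodym property and with the Grothendieck property, respectively. We show that these cardinals can differ: Cohen forcing followed by an iteration of $\sigma$-centered forcings gives a model of $\nik=\omega_1$ and $\gr=\mathfrak c$, with $\mathfrak c$ arbitrarily large. We also prove in {\sf ZFC} that $\nik\leqslant\gr$ whenever $\cof([\gr]^\omega)=\gr$. Thus $\gr<\nik$ is impossible if $\gr<\aleph_\omega$, and its consistency would require large cardinals.
\end{abstract}
\maketitle

\section{Introduction}

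Theorems of Nikodym from 1933 \cite{Nik} and of Grothendieck from 1953 \cite{Gro} say that, for sequences of measures on a $\sigma$-complete Boolean algebra, weak forms of convergence imply stronger ones. Schachermayer \cite{Sch} studied their conclusions as properties of arbitrary Boolean algebras.

\begin{definition}
A Boolean algebra $\A$ has the \textbf{Nikodym property} if every pointwise null sequence of measures on $\A$ is norm bounded. A Banach space $E$ is a \textbf{Grothendieck space} if every weak*-null sequence in $E^*$ is weakly null. The algebra $\A$ has the \textbf{Grothendieck property} if the space $\mathcal C(\st(\A))$ of continuous functions on its Stone space is a Grothendieck space.
\end{definition}

The algebra $\mathcal P(\N)$ has both properties, and a countably infinite algebra has neither. This leads to three cardinal characteristics of the continuum \cite[Definition 6.1]{SZ19}.

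\begin{definition}
The \textbf{Nikodym number} $\nik$, the \textbf{Grothendieck number} $\gr$ and the \textbf{Vitali--Hahn--Saks number} $\vhs$ are the least cardinalities of infinite Boolean algebras with, respectively, the Nikodym property, the Grothendieck property, and both properties.
\end{definition}

The consistency of $\gr<\mathfrak c$ is due to Brech \cite{Bre}. Sobota \cite{Sob} proved that $\nik\leqslant\kappa$ whenever $\cof([\kappa]^\omega)=\kappa\geqslant\cof(\mathcal N)$, and that $\mathfrak b\leqslant\nik$. Both $\nik$ and $\gr$ are at least $\mathfrak s$ and $\cov(\MM)$ (see the survey \cite{Sur}), and $\cov(\mathcal N)\leqslant\nik$ \cite{BS}.

Forcing has so far affected the two properties in much the same way. Sobota and Zdomskyy showed that ground model $\sigma$-complete algebras keep both of them after any proper forcing which has the Laver property and keeps the old reals non-meager \cite{SZ19}. They also showed that all infinite ground model algebras lose both of them after adding a Cohen, unsplit or random real \cite{SZ24}. The relation between the two cardinals has remained open (see the discussions in \cite{Sur, SZ19, SZ24}).

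\begin{question}\label{question}
Is $\nik=\gr$ provable in {\sf ZFC}? If not, which of the inequalities $\nik<\gr$ and $\gr<\nik$ are consistent?
\end{question}

Our main result gives a negative answer to the first part.

\begin{repmain}
Let $\kappa=\kappa^\omega>\omega_1$. There is a ccc extension in which
$$\nik=\cof(\MM)=\omega_1<\gr=\mathfrak c=\kappa.$$
\end{repmain}

For the other inequality we have the following {\sf ZFC} result.

\begin{repzfc}
We have $\non(\MM)\leqslant\gr$. If $\cof([\gr]^\omega)=\gr$, then $\nik\leqslant\gr=\vhs$.
\end{repzfc}

The cofinality assumption holds if $\gr<\aleph_\omega$, and its failure has large cardinal strength. We do not know how to remove it, and this is the only case of Question \ref{question} that we leave open. The first part of the corollary gives $\mathfrak b\leqslant\gr$; compare the questions on dominating reals in \cite{SZ24}.

The starting point of the proof is the work of G\l odkowski and Widz \cite{GW}. They forced an algebra of size $\omega_1<\mathfrak c$ which has the Grothendieck property and fails the Nikodym property. (By Corollary \ref{zfc-cor}, their model nevertheless satisfies $\nik=\gr$.) Building on \cite{Kos, Faj}, they add generic antichains in an iteration of $\sigma$-centered forcings of length $\omega_1$. Following Talagrand \cite{Tal}, they require the new sets to be balanced at fine scales. This leaves enough freedom to obtain one property, and it protects a witness to the failure of the other.

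We use this idea with the roles of the properties exchanged. Our conditions may demand that the next generic set avoid finitely many points and be halved, a bounded number of times, by random sets at fine scales. The halvings cost a constant factor. That does not matter when we destroy an unbounded sequence of measures, but it allows suitable sequences of probability measures to survive. The new difficulty is that we need a witness against every small algebra of the final model, and not only against the algebra being constructed.

To deal with it we compare the iteration with its versions in intermediate models, in the manner of \cite{BlS, JS}. Lemma \ref{spread} is inspired by Hjorth's turbulence, in the forcing form of \cite{LZ}. Our small algebras are traces of $\mathcal P(\N)$ on submodels. The use of non-meagerness for such algebras comes from \cite{SZ19}, and the use of cofinal families of countable sets from \cite{Sob}. Lemma \ref{bessel} combines Bessel's inequality for the Rademacher functions, used also in \cite{GW}, with the device behind the Cembranos--Freniche theorem \cite{Cem, Fre}.

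Section \ref{notation} fixes the notation. In Section \ref{GN} we study traces of $\mathcal P(\N)$ on elementary submodels and prove the {\sf ZFC} results. Section \ref{large} contains the combinatorics of random halving. In Section \ref{forcing} we define the forcing and show that it makes $\nik$ small, and in Section \ref{preservation} we show that it keeps $\gr$ large. We close with some remarks and questions.

\section{Notation}\label{notation}

\subsection*{Basic symbols.}
We write $\N=\{1,2,\dots\}$ and $C=\{-1,1\}^\N$. The uniform product measure on $C$ is $\lambda$, and $\delta_m\colon C\to\{-1,1\}$ is the $m$-th coordinate. ``Almost all $n$'' means all but finitely many. By $\cof([\kappa]^\omega)$ we denote the cofinality of the family of countable subsets of $\kappa$ under inclusion.

We use three facts about the meager ideal $\MM$ (see \cite[Chapter 2]{BJ}). Every nonempty Polish space has a non-meager subset of size at most $\non(\MM)$. If every function in $\N^\N$ agrees infinitely often with a member of $\mathcal H\subseteq\N^\N$, then $|\mathcal H|\geqslant\non(\MM)$. Finally, $\cof(\MM)=\max\{\mathfrak d,\non(\MM)\}$.

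\subsection*{Boolean algebras.}
The algebra of clopen subsets of $C$ is $\C$, and $\C_l$ is its finite subalgebra of sets depending on the first $l$ coordinates. An antichain is a sequence of pairwise disjoint elements, some of which may be zero. A sequence $p=(p_i)\in C^\N$ defines a homomorphism
$$p^*\colon\C\to\mathcal P(\N),\qquad p^*(U)=\{i:p_i\in U\}.$$

\subsection*{Measures.}
Banach spaces are real. A measure on a Boolean algebra $\A$ is a bounded finitely additive real function $\mu$, identified with an element of $\mathcal C(\st(\A))^*$. Its variation is $|\mu|$. A sequence $(\mu_n)$ is pointwise null if $\mu_n(A)\to0$ for all $A\in\A$. It is weak*-null exactly when it is pointwise null and norm bounded. The Dieudonn\'e--Grothendieck theorem \cite[Theorem VII.14]{Die} gives the following criterion.
\begin{itemize}
\item[(DG)] A weak*-null sequence $(\mu_n)$ of measures on $\A$ is weakly null if and only if $\mu_n(H_n)\to0$ for every antichain $(H_n)$ in $\A$.
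\end{itemize}

\subsection*{Forcing.}
Borel sets and maps are reinterpreted in larger models through their codes. A point of a Polish space is Cohen over a model if it lies in all dense open sets coded there. By the product lemma, $(x,y)$ is Cohen over $V$ if and only if $x$ is Cohen over $V$ and $y$ is Cohen over $V[x]$. For a tree $T\subseteq\C^{<\omega}$ we denote by $[T]$ the set of its infinite branches, and $\suc_T(t)=\{W\in\C:t^\frown W\in T\}$.

\section{Grothendieck and Nikodym properties}\label{GN}

All the small algebras that we construct have the following form.

\begin{definition}
Suppose that $\cof([\kappa]^\omega)=\kappa\geqslant\non(\MM)$. An elementary submodel $M$ of a sufficiently large $H(\theta)$ is \textbf{$\kappa$-rich} if $|M|=\kappa$, $\kappa+1\subseteq M$, and each countable subset of $M$ is contained in a countable element of $M$. We put $\B_M=\mathcal P(\N)\cap M$.
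\end{definition}

Any given set belongs to a $\kappa$-rich model: take the union of a chain $(M_\alpha)_{\alpha<\omega_1}$ of elementary submodels of size $\kappa$, containing that set and $\kappa+1$, with $M_\alpha\in M_{\alpha+1}$. Elements of a $\kappa$-rich $M$ which have size at most $\kappa$ are subsets of $M$. Hence $M$ meets every comeager subset of every nonempty Polish space belonging to $M$. We will use the following two properties.
\begin{itemize}
\item[(R1)] Let $(Y_n)\in M$ be a sequence of nonempty countable sets, let $I\subseteq\N$ be any infinite set, and let $y_n\in Y_n$ for $n\in I$. Then some $(y'_n)\in M\cap\prod_nY_n$ satisfies $y'_n=y_n$ for infinitely many $n\in I$.
\item[(R2)] Each countable subset of $\B_M$ is contained in $p^*[\C]$ for some $p\in M\cap C^\N$. For such $p$ we have $p^*[\C]\subseteq\B_M$.
\end{itemize}
In (R1) the required sequences form a comeager set. For (R2), cover the given set by a sequence $(D_j)\in M$ of subsets of $\N$, and let $\delta_j(p_i)=1$ exactly when $i\in D_j$.

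The first lemma is a form of Phillips' lemma. The use of an almost disjoint family in its proof is folklore, cf.\ \cite[Lemma 2.1]{Bre}.

\begin{lemma}\label{phillips}
Let $M$ be $\kappa$-rich, let $(\mu_n)$ be a pointwise null sequence of measures on $\B_M$, and let $(G_k)\in M$ be an antichain in $\B_M$. Then $\lim_n\sup_k|\mu_n(G_k)|=0$.
\end{lemma}

\begin{proof}
Suppose not. The rows and columns of the matrix $(\mu_n(G_k))$ tend to $0$, so there are $\eps>0$ and strictly increasing sequences $(n_j),(k_j)$ with $|\mu_{n_j}(G_{k_j})|>2\eps$. Put $I=\{k_j:j\in\N\}$. For $Z\in\B_M$ let $G_Z=\bigcup_{k\in Z}G_k\in\B_M$.

By (R1) there is a sequence $(J_l)\in M$ of subsets of $\N$ such that $|J_l|=2^{l+1}$ for all $l$, and $J_l\subseteq I$ for infinitely many $l$. Working level by level, choose in $M$ an injection $\iota\colon\bigcup_l\{-1,1\}^l\to\N$ which sends $\{-1,1\}^l$ into $J_l$. The sets $\{\iota(z\upharpoonright l):l\in\N\}$, for $z\in C\cap M$, form an uncountable almost disjoint family $\mathcal Z\subseteq\B_M$. Each of them has infinite intersection with $I$. For every $n$,
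$$\sum_{Z\in\mathcal Z}\lim_{l\to\infty}|\mu_n|(G_{Z\setminus\{1,\dots,l\}})\leqslant\|\mu_n\|.$$
So there is $Z\in\mathcal Z$ for which the limit is $0$ for all $n$. Then
$$\mu_n(G_Y)=\sum_{k\in Y}\mu_n(G_k)\quad\text{for all }n\in\N\text{ and }Y\in M\cap\mathcal P(Z).$$

For $i\in\N$ let $O_i$ be the set of all $Y\subseteq Z$ such that $|\sum_{k\in Y}\mu_{n_j}(G_k)|>\eps$ for some $j>i$. It is open in $\mathcal P(Z)$. It is also dense: for finite $Y_0\subseteq Z$ we have $\mu_{n_j}(G_{Y_0})\to0$, so $Y_0\cup\{k_j\}\in O_i$ for all large $j$ with $k_j\in Z$. Hence there is $Y\in M\cap\bigcap_iO_i$. Then $\mu_n(G_Y)\not\to0$, a contradiction.
\end{proof}

The next lemma is a variant of the familiar argument with Nikodym concentration points \cite[Section 4]{Sob}.

\begin{lemma}\label{concentration}
Let $(\mu_n)$ be a pointwise null sequence of measures on $\C$ which is not norm bounded. There is $z\in C$ such that for every clopen $U\ni z$ and every finite $F\subseteq C$,
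$$\sup\{|\mu_n(W)|:n\in\N,\ W\in\C,\ W\subseteq U\setminus F\}=\infty.$$
In particular, there is an antichain $(H_n)$ in $\C$ with $\mu_n(H_n)\not\to0$.
\end{lemma}

\begin{proof}
By compactness there is $z$ such that $\sup_n|\mu_n|(U)=\infty$ for all clopen $U\ni z$. Suppose that the displayed supremum is $L<\infty$ for some $U$ and $F$. Fix finitely many clopen subsets of $U$ which realize all possible traces on $F\cap U$. Each clopen $A\subseteq U$ has the same trace as one of them, say $A'$, and then $|\mu_n(A)|\leqslant|\mu_n(A')|+2L$. This bounds $|\mu_n|(U)$ independently of $n$, a contradiction.

For the last sentence, apply the first part repeatedly with $F=\{z\}$, taking for $U$ the complement of the union of the sets already chosen.
\end{proof}

We now show that any non-reflexive Grothendieck space supplies the antichains needed in Lemma \ref{phillips}.

\begin{lemma}\label{bessel}
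Let $E$ be a non-reflexive Grothendieck space and let $p\in C^\N$. There is $\mathcal H_p\subseteq\N^\N$ of size at most $\dens(E)$ with the following property. Suppose that $(U_k)$ is an antichain in $\C$, that $\nu_k$ are probability measures on $\mathcal P(\N)$ with $\nu_k(p^*(U_k))=1$, and that $m\in\N^\N$. Then for some $h\in\mathcal H_p$,
$$\limsup_{k\to\infty}\nu_k(\{i:h(i)=m(k)\})>0.$$
\end{lemma}

\begin{proof}
We first recall why $E$ contains $\ell_1$. The space $E^*$ is weakly sequentially complete and non-reflexive, so by Rosenthal's theorem it contains a copy of $\ell_1$. By the Schur and Grothendieck properties, no normalized sequence in this copy is weak*-null. Hagler and Johnson \cite[Theorem 1]{HJ} proved that if $E^*$ has an infinite-dimensional closed subspace with no normalized weak*-null sequence, then $E$ has a subspace $E_0$ isomorphic to $\ell_1$.

Fix a bounded linear surjection $Q\colon E_0\to\mathcal C(C\times C)$. The space $\ell_\infty(L_\infty(\lambda))$ is injective, so the operator $u\mapsto((Qu)(p_i,\cdot))_{i\in\N}$ extends from $E_0$ to a bounded operator $T\colon E\to\ell_\infty(L_\infty(\lambda))$. For $u\in E$ put
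$$f^u_n(i)=\int_C(Tu)_i\,\delta_n\,d\lambda.$$
By Bessel's inequality, $\sum_nf_n^u(i)^2\leqslant\|Tu\|^2$. So for $L\in\N$ the set $\{n:|f_n^u(i)|>1/L\}$ has at most $L^2\|Tu\|^2$ elements. Let $h_{u,L,j}(i)$ be its $j$-th element, or $1$ if there is none. Let $\mathcal H_p$ consist of all $h_{u,L,j}$ with $L,j\in\N$ and $u$ in a fixed dense set $D\subseteq E$ of size $\dens(E)$.

Given $U_k,\nu_k$ and $m$, define a bounded sequence in $E^*$ by $\vartheta_k(u)=\int f^u_{m(k)}\,d\nu_k$. Its restriction to $E_0$ is $Q^*\psi_k$, where
$$\psi_k(\phi)=\int_\N\int_C\phi(p_i,t)\,\delta_{m(k)}(t)\,d\lambda(t)\,d\nu_k(i).$$
The measures $\psi_k$ take the value $1/2$ on the pairwise disjoint clopen sets $U_k\times\{\delta_{m(k)}=1\}$. By (DG), $(\psi_k)$ is not weakly null. Since $Q^*$ is an isomorphic embedding, $(\vartheta_k)$ is not weakly null, and hence not weak*-null.

So there are $u\in D$ and $L\in\N$ with $|\vartheta_k(u)|>2/L$ for infinitely many $k$. For these $k$ the set $\{i:|f^u_{m(k)}(i)|>1/L\}$ has $\nu_k$-measure at least $1/(L\|Tu\|)$. It is covered by the sets $\{i:h_{u,L,j}(i)=m(k)\}$ with $j\leqslant L^2\|Tu\|^2$. One of these finitely many functions $h_{u,L,j}$ is as required.
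\end{proof}

\begin{theorem}\label{zfc}
Let $E$ be a non-reflexive Grothendieck space. Then $\dens(E)\geqslant\non(\MM)$. If $\dens(E)\leqslant\kappa=\cof([\kappa]^\omega)$, then there is an infinite Boolean algebra of size at most $\kappa$ with both the Grothendieck and the Nikodym property.
\end{theorem}

\begin{proof}
Take disjoint nonempty clopen sets $U_k$ and points $p_k\in U_k$, and let $\nu_k$ be the point mass at $k$. By Lemma \ref{bessel}, every $m\in\N^\N$ agrees infinitely often with a member of $\mathcal H_p$. This proves the first part.

For the second part take a $\kappa$-rich $M\ni E$. By (DG), (R2) and Lemma \ref{concentration}, it suffices to show that $\mu_n(H_n)\to0$ for every pointwise null sequence $(\mu_n)$ on $\B_M$ and every antichain $(H_n)$ in $\B_M$. Otherwise, passing to a subsequence, we have $|\mu_n(H_n)|\geqslant\eps>0$ for all $n$.

By (R2) there are $p\in M$ and $U_n\in\C$ with $H_n=p^*(U_n)$. Subtracting from each $U_n$ its predecessors, we may assume that $(U_n)$ is an antichain. Extend the measure $A\mapsto|\mu_n|(A\cap H_n)/|\mu_n|(H_n)$ from $\B_M$ to a probability measure $\nu_n$ on $\mathcal P(\N)$.

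We may take $\mathcal H_p\in M$, so that $\mathcal H_p\subseteq M$. Apply Lemma \ref{bessel} with $m(n)=n$ and put $G_n=h^{-1}(n)$. Then $(G_n)\in M$ is an antichain, and there are $\gamma>0$ and an infinite $I\subseteq\N$ with $\nu_n(G_n)\geqslant\gamma$ for $n\in I$. For $n\in I$ we get $|\mu_n|(G_n)\geqslant\gamma\eps$, so some $A_n\in\B_M$ satisfies $A_n\subseteq G_n$ and $|\mu_n(A_n)|\geqslant\gamma\eps/3$.

Cover $\{A_n:n\in I\}$ by a countable subset of $\B_M$ that belongs to $M$. By (R1) there is a sequence $(A_n')\in M$ of subsets of $\N$ with $A'_n=A_n$ for infinitely many $n\in I$. The antichain $(A'_n\cap G_n)\in M$ contradicts Lemma \ref{phillips}.
\end{proof}

\begin{corollary}\label{zfc-cor}
We have $\non(\MM)\leqslant\gr$. If $\cof([\gr]^\omega)=\gr$, then $\nik\leqslant\gr=\vhs$.
\end{corollary}

An algebra with the Grothendieck property is never the union of a strictly increasing sequence of subalgebras \cite{Sch}, so $\gr$ has uncountable cofinality. The assumption of the corollary therefore holds if $\gr<\aleph_\omega$. It also holds under Shelah's Strong Hypothesis, whose failure requires large cardinals (see \cite[Section 3]{BS}).

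\subsection*{Construction roadmap}
\begin{enumerate}
\item We add $\kappa$ Cohen reals and then iterate a Laver-type forcing $\LL$ in length $\omega_1$. Its trees branch into \emph{large} families of clopen sets.
\item A large family still detects any unbounded sequence of measures (Lemma \ref{halving}). Together with Lemma \ref{phillips} this gives $\nik=\omega_1$.
\item An algebra of size less than $\kappa$ lies in a submodel which misses many of the Cohen reals. From these we obtain generic continuous maps $a_n\to a$ from $C$ to $C$. The images of $\lambda$ under these maps will witness the failure of the Grothendieck property.
\item A Borel set from the submodel may contain $a$ and miss infinitely many $a_n$. We show that for almost all $n$ it still contains a map which differs from $a_n$ on a set of measure less than $1/n$ (Proposition \ref{tame}).
\item In the inductive proof of (4), each such map demands that the generic sets avoid finitely many points. By changing the map on sets of small measure we get infinitely many disjoint alternatives for these points (Lemma \ref{spread}). A single random halving avoids one of them (Lemma \ref{union}).
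\end{enumerate}

\section{Properties of large families}\label{large}

For a property $\Phi$ of clopen sets we write $\forall^*R\ \Phi(R)$ if
$$\lim_{l\to\infty}\frac{|\{R\in\C_l:\Phi(R)\}|}{|\C_l|}=1.$$
This quantifier commutes with finite conjunctions. A uniformly random $R\in\C_l$ contains each atom of $\C_l$ independently with probability $1/2$.

\begin{definition}
For $\X\subseteq\C$ define
\begin{align*}
\X^{(0)}&=\{W\in\C:\text{every clopen subset of $W$ belongs to }\X\},\\
\X^{(r+1)}&=\{W\in\C:\forall^*R\ \ W\cap R\in\X^{(r)}\}.
\end{align*}
For finite $F\subseteq C$ let $\mathcal O_F=\{W\in\C:W\cap F=\varnothing\}$. We say that $\X$ is \textbf{$(F,r)$-large} if $\mathcal O_F\subseteq\X^{(r)}$. It is \textbf{large} if it is $(F,r)$-large for some finite $F$ and some $r\geqslant0$.
\end{definition}

\begin{lemma}\label{basic}
Let $\X,\Y\subseteq\C$.
\begin{enumerate}
\item $\X^{(r)}$ is closed under clopen subsets, $\X^{(r)}\subseteq\X^{(r+1)}$, and $(\X\cap\Y)^{(r)}=\X^{(r)}\cap\Y^{(r)}$.
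\item If $\X^{(0)}\subseteq\Y^{(q)}$, then $\X^{(r)}\subseteq\Y^{(q+r)}$.
\item Each $\mathcal O_F$ is large. Supersets and finite intersections of large families are large.
\end{enumerate}
\end{lemma}

\begin{proof}
Closure under subsets, the formula for intersections and (2) follow by induction on $r$. Closure under subsets gives $\X^{(r)}\subseteq\X^{(r+1)}$. Item (3) follows from (1).
\end{proof}

Each halving loses at most half of the value of a given measure.

\begin{lemma}\label{halving}
If $W\in\X^{(r)}$ and $\mu$ is a measure on $\C$, then there is $W'\in\X$ with $W'\subseteq W$ and $|\mu(W')|\geqslant2^{-r}|\mu(W)|$. In particular, every large family contains $\varnothing$ and a nonempty set.
\end{lemma}

\begin{proof}
The case $r=0$ is trivial. Let $W\in\X^{(r+1)}$. For large $l$, more than half of the sets $R\in\C_l$ satisfy $W\cap R\in\X^{(r)}$. So there is $R$ such that both $W\cap R$ and $W\setminus R$ are in $\X^{(r)}$. On one of them the absolute value of $\mu$ is at least $|\mu(W)|/2$, and we apply the inductive hypothesis to it. For the last sentence take $\mu=\lambda$.
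\end{proof}

The next two lemmas describe the infinite operations that we will need.

\begin{lemma}\label{union}
Let $F\subseteq C$ be finite, and let $F_1,F_2,\dots$ be pairwise disjoint subsets of $C$ of size at most $k$. If $\X_j$ is $(F\cup F_j,r)$-large for each $j$, then $\Y=\bigcup_j\X_j$ is $(F,r+1)$-large.
\end{lemma}

\begin{proof}
Fix $J\in\N$. If $\C_l$ separates the points of $F_1\cup\dots\cup F_J$, then for random $R\in\C_l$ the events $R\cap F_j=\varnothing$, $j\leqslant J$, are independent and have probability at least $2^{-k}$. They all fail with probability at most $(1-2^{-k})^J$. As $J$ is arbitrary,
$$\forall^*R\ \exists j\ \ R\cap F_j=\varnothing.$$
If $W\in\mathcal O_F$ and $R\cap F_j=\varnothing$, then $W\cap R\in\X_j^{(r)}\subseteq\Y^{(r)}$. Thus $W\in\Y^{(r+1)}$.
\end{proof}

\begin{lemma}\label{intersection}
Let $\X$ be large, and let $(\Y_n)$ be a sequence of $(F,r)$-large families. Suppose that each $W\in\X^{(0)}$ belongs to $\Y_n^{(0)}$ for almost all $n$. Then $\Y=\bigcap_n\Y_n$ is large.
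\end{lemma}

\begin{proof}
Let $W\in(\X\cap\mathcal O_F)^{(0)}$. For some $n_0$ we have $W\in(\bigcap_{n\geqslant n_0}\Y_n)^{(0)}$. Also $W\in\Y_n^{(r)}$ for each $n<n_0$. By Lemma \ref{basic}(1), $W\in\Y^{(r)}$. Now Lemma \ref{basic}(2) gives $(\X\cap\mathcal O_F)^{(q)}\subseteq\Y^{(r+q)}$ for all $q$. Since $\X\cap\mathcal O_F$ is large, so is $\Y$.
\end{proof}

\section{Forcing}\label{forcing}

We use the Laver forcing associated with the filter of large families.

\begin{definition}
The forcing $\LL$ consists of the trees $T\subseteq\C^{<\omega}$ which have a node $s$, called the \textbf{stem}, such that every node is comparable with $s$, and $\suc_T(t)$ is large whenever $s\subseteq t\in T$. The order is inclusion. We denote by $(\PP_\xi)_{\xi\leqslant\omega_1}$ the finite support iteration of $\LL$.
\end{definition}

By Lemma \ref{halving} the stem is unique. Finitely many conditions with a common stem have their intersection as a lower bound, so $\LL$ is $\sigma$-centered. More generally, two conditions are compatible exactly when each contains the stem of the other. The union of the stems in a generic filter is a sequence $g\in\C^\N$, and the filter consists of the ground model conditions $T$ with $g\in[T]$.

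\begin{lemma}\label{generic}
Let $(\mu_n)\in V$ be a pointwise null sequence of measures on $\C$ which is not norm bounded, and let $g$ be $\LL$-generic over $V$. Then for some $j$ the antichain
$$G_k=g(k)\setminus\bigcup_{j<i<k}g(i)\qquad(k>j)$$
satisfies $\sup_{n,k}|\mu_n(G_k)|=\infty$.
\end{lemma}

\begin{proof}
Let $z$ be given by Lemma \ref{concentration}. Take any condition, and let $j$ be the length of its stem. As $\mathcal O_{\{z\}}$ is large, we can shrink it to a condition $T$ in which all terms after the stem miss $z$. We show that $T$ forces the conclusion for this $j$.

Let $S\leqslant T$ have stem $t$, and let $L\in\N$. Say $\suc_S(t)$ is $(F,r)$-large. The set $U=C\setminus\bigcup_{j<i\leqslant|t|}t(i)$ contains $z$, so there are $n$ and a clopen $W\subseteq U\setminus F$ with $|\mu_n(W)|>2^rL$. By Lemma \ref{halving} some $W'\in\suc_S(t)$ satisfies $W'\subseteq W$ and $|\mu_n(W')|>L$. The part of $S$ comparable with $t^\frown W'$ forces $G_{|t|+1}=W'$.
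\end{proof}

\begin{proposition}\label{nik-small}
$\PP_{\omega_1}$ forces $\nik=\cof(\MM)=\omega_1$.
\end{proposition}

\begin{proof}
We work in the extension by the generic sequence $(g_\xi)_{\xi<\omega_1}$. Every real appears at a countable stage, and Cohen reals are added at all countable limit stages. So $\non(\MM)=\omega_1$, and there is an $\omega_1$-rich $M$ with $(g_\xi)_{\xi<\omega_1}\in M$.

Suppose that $(\mu_n)$ is pointwise null and unbounded on $\B_M$. By (R2) there is $p\in M$ such that $(\mu_n\circ p^*)$ is unbounded on $\C$. The latter sequence is coded by a real, so it appears at some stage $\xi<\omega_1$. The antichain $(G_k)$ which Lemma \ref{generic} produces from $g_\xi$ belongs to $M$. Then $(p^*(G_k))$ contradicts Lemma \ref{phillips}. Hence $\B_M$ has the Nikodym property.

It remains to see that $\LL$ adds a dominating real, since then $\mathfrak d=\omega_1$. By the law of large numbers, $\forall^*R\ \lambda(W\cap R)\leqslant\frac23\lambda(W)$ for each $W\in\C$. So $\{W:\lambda(W)<\eps\}$ is large for each $\eps>0$. By genericity, $g(k)\neq\varnothing$ infinitely often, and $\lambda(g(k))$ is eventually below each positive ground model sequence. Let $k'\geqslant k$ be least with $g(k')\neq\varnothing$. Then $k\mapsto1/\lambda(g(k'))$ is dominating.
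\end{proof}

\section{Preservation of convergent sequences of measures}\label{preservation}

Fix a cardinal $\kappa=\kappa^\omega>\omega_1$ in the ground model $V$. Add Cohen reals $(c_\alpha)_{\alpha<\kappa}$ with finite supports. For $I\subseteq\kappa$ in $V$ put $N_I=V[c_\alpha:\alpha\in I]$, and let $N=N_\kappa$. Let $(g_\xi)_{\xi<\omega_1}$ be $\PP_{\omega_1}$-generic over $N$, and write $\bar g_\xi=(g_\eta)_{\eta<\xi}$. By an \textbf{intermediate model} we mean a model $N_I[x]$, where $x$ is a real of $N$. We need two standard facts (see \cite{JS} and \cite[Section 3.6]{BJ}), and we recall why they apply.

\begin{itemize}
\item[(F1)] If $V'$ is an intermediate model and $\xi\leqslant\omega_1$, then $\bar g_\xi$ is generic over $V'$ for $\PP_\xi$ as computed in $V'$.
\end{itemize}
The relation ``$\X$ is $(F,r)$-large'' is Borel. So $\LL$ is analytic, and its order and incompatibility relation are relatively Borel. Maximality of a countable antichain is then $\Pi^1_1$, hence absolute. One shows by induction that $\PP_\xi^{V'}$ is a suborder of $\PP_\xi^N$ whose dense subsets from $V'$ are predense in $\PP_\xi^N$. Absoluteness gives the successor step. At a limit step, a condition of $\PP^N_\xi$ lies in some $\PP^N_\eta$ with $\eta<\xi$. It is compatible with $q\upharpoonright\eta$ for some $q$ in the given dense set, and therefore with $q$.

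\begin{itemize}
\item[(F2)] In a finite support iteration of Cohen forcings and copies of $\LL$, each name for a point of a Polish space is forced to equal a ground model Borel function of countably many of the generic reals.
\end{itemize}
Indeed, the basic open statements about the generic reals generate a $\sigma$-subalgebra of the Boolean completion. By ccc it is a complete subalgebra. It is the whole algebra, because the generic reals determine the generic filter.

Let $X$ be the Polish space of continuous maps $C\to C$ with the topology of uniform convergence. For an intermediate model $V'$ put
$$\Gamma(V')=\{x\in X\cap N:x\text{ is Cohen over }V'\}.$$
In $V'$ let $\Q_\xi$ be the Cohen forcing on $X$ followed by $\PP_\xi$. By (F1), for each $x\in\Gamma(V')$ the pair $(x,\bar g_\xi)$ determines a $\Q_\xi$-generic filter $H^x_\xi$ over $V'$. A Borel code in $V'[\bar g_\xi]$ has a $\Q_\xi$-name whose value under $H_\xi^x$ does not depend on $x$. In the other direction, (F2) gives the following.

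\begin{itemize}
\item[(F3)] If $\dot e\in V'$ is a $\Q_\xi$-name for a point of a Polish space, then $x\mapsto\dot e^{H^x_\xi}$ is the restriction to $\Gamma(V')$ of a Borel map coded in $V'[\bar g_\xi]$.
\end{itemize}
This applies in particular to truth values. So the set of $x\in\Gamma(V')$ for which a given sentence of the forcing language holds in $V'[H^x_\xi]$ is the trace of a Borel set coded in $V'[\bar g_\xi]$.

\begin{lemma}\label{reading}
Let $V'$ be an intermediate model, $\xi<\omega_1$, and $B\subseteq X$ a Borel set coded in $V'[\bar g_\xi]$. Let $x\in B\cap\Gamma(V')$.
\begin{enumerate}
\item If $\xi=0$, there is an open $B'\ni x$ with $B'\cap\Gamma(V')\subseteq B$.
\item If $\xi$ is a limit ordinal, there are $\eta<\xi$ and a Borel $B'\ni x$ coded in $V'[\bar g_\eta]$ with $B'\cap\Gamma(V')\subseteq B$.
\item If $\xi=\eta+1$, there are $s\in\C^{<\omega}$, a Borel set $B'\ni x$, and Borel maps $y\mapsto T^y,F^y_t,r^y_t$ $(t\in\C^{<\omega})$, all coded in $V'[\bar g_\eta]$, such that $g_\eta\in[T^x]$ and for every $y\in B'\cap\Gamma(V')$:
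\begin{itemize}
\item $T^y$ is a condition of $\LL$ with stem $s$,
\item $\suc_{T^y}(t)$ is $(F^y_t,r^y_t)$-large whenever $s\subseteq t\in T^y$,
\item if $g_\eta\in[T^y]$, then $y\in B$.
\end{itemize}
\end{enumerate}
\end{lemma}

\begin{proof}
Some $q\in H^x_\xi$ forces that the Cohen point lies in $B$. Thus $q\in H^y_\xi$ implies $y\in B$ for every $y\in\Gamma(V')$. In (1), $q$ is the required open set. In (2), $q\in\Q_\eta$ for some $\eta<\xi$, and we apply (F3) to the set $\{y:q\in H^y_\eta\}$.

In (3), write $q=(q',\dot T)$, and choose $\Q_\eta$-names for witnesses to the largeness of the successor families of $\dot T$. The maps come from (F3). Let $s$ be the stem of $T^x$, and let $B'$ have as its trace the set of $y$ such that $q'\in H^y_\eta$ and $T^y$ has stem $s$.
\end{proof}

\begin{lemma}\label{density}
Let $V'$ be an intermediate model, and let $D\in N$ be a subset of $\Gamma(V')$ which is dense in $X$. If $\xi<\omega_1$, then every Borel set coded in $V'[\bar g_\xi]$ which meets $\Gamma(V')$ also meets $D$.
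\end{lemma}

\begin{proof}
We use induction on $\xi$. The initial and limit steps follow from Lemma \ref{reading}(1),(2). Let $\xi=\eta+1$ and $x\in B\cap\Gamma(V')$, and take the objects from Lemma \ref{reading}(3).

Work in $N[\bar g_\eta]$, and let $S\leqslant T^x$ have stem $t$. The Borel set $\{y\in B':t\in T^y\}$ is coded in $V'[\bar g_\eta]$ and contains $x$. By the inductive hypothesis it contains some $y\in D$. Then $S\cap T^y$ is a condition. So the conditions lying below $T^y$ for some $y\in B'\cap D$ are dense below $T^x$. By genericity, $g_\eta\in[T^y]$ for one such $y$, and then $y\in B\cap D$.
\end{proof}

From now on fix $I\subseteq\kappa$ in $V$ with $\omega_1\leqslant|I|<\kappa$, and put $\Gamma=\Gamma(N_I)$. A real of $N$ depends on countably many $c_\alpha$. Hence $\Gamma(N_I[x])$ is dense in $X$ for every real $x\in N$.

\begin{lemma}\label{meet}
Let $v\in X\cap N$, and let $u,w\in N$ be finite, possibly empty, tuples of points of $X$. Suppose that $(u,v,w)$ is Cohen over $N_I$, and let $\xi<\omega_1$. If $e\in C$ belongs to both $N_I[u,v][\bar g_\xi]$ and $N_I[u,w][\bar g_\xi]$, then $e\in N_I[u][\bar g_\xi]$.
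\end{lemma}

\begin{proof}
By (F1) and (F2), there are Borel maps $\Phi,\Psi$ coded in $N_I$ with
$$e=\Phi(u,v,\bar g_\xi)=\Psi(u,w,\bar g_\xi).$$
They are coded in $N_J$ for some countable $J\subseteq I$. Put $V'=N_J[u,w]$ and $D=N_I\cap\Gamma(N_J)$. The set $D$ is dense, since $I\neq J$. By the product lemma, $D\subseteq\Gamma(V')$ and $v\in\Gamma(V')$.

The Borel set $\{y:\Phi(u,y,\bar g_\xi)=\Psi(u,w,\bar g_\xi)\}$ is coded in $V'[\bar g_\xi]$ and contains $v$. By Lemma \ref{density} it contains some $y\in D\subseteq N_I$. Hence $e=\Phi(u,y,\bar g_\xi)\in N_I[u][\bar g_\xi]$.
\end{proof}

Besides its Polish topology, $X$ carries the metric
$$d(x,y)=\lambda(\{t\in C:x(t)\neq y(t)\}).$$
Topological terms will always refer to the Polish topology. The next lemma shows that a point which really depends on $x$ can be moved by a $d$-small change of $x$.

\begin{lemma}\label{spread}
Let $\xi<\omega_1$, and let $B\subseteq X$ and $f\colon X\to C$ be Borel and coded in $N_I[\bar g_\xi]$. Suppose that $x\in B\cap\Gamma$ and $f(x)\notin N_I[\bar g_\xi]$. Then for every $\eps>0$ there is $y\in B\cap\Gamma$ with $d(x,y)<\eps$ and $f(y)\neq f(x)$.
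\end{lemma}

\begin{proof}
Suppose not, and put $e=f(x)$. Choose $m=2^l>1/\eps$. Restricting maps to the atoms of $\C_l$ identifies $X$ with $X^m$. Write $x=(x_1,\dots,x_m)$. We show by induction on $i\leqslant m+1$ that
$$e\in N_I[x_i,\dots,x_m][\bar g_\xi].$$
This is clear for $i=1$, and for $i=m+1$ it is the desired contradiction.

Assume it for some $i\leqslant m$. For $v\in X$ let $x^v$ be $x$ with its $i$-th coordinate replaced by $v$. The set $\{v:x^v\in B\}$ is coded in $V'[\bar g_\xi]$, where $V'=N_I[x_j:j\neq i]$, and it contains $x_i\in\Gamma(V')$. By Lemma \ref{density} it contains some $v\in\Gamma(N_I[x])$. Then $x^v\in B\cap\Gamma$ and $d(x,x^v)\leqslant1/m<\eps$. Consequently
$$e=f(x^v)\in N_I[x^v][\bar g_\xi].$$
Apply Lemma \ref{meet} to the triple consisting of $(x_{i+1},\dots,x_m)$, $x_i$ and $(x_1,\dots,x_{i-1},v)$. It gives $e\in N_I[x_{i+1},\dots,x_m][\bar g_\xi]$.
\end{proof}

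We come to the main preservation result.

\begin{proposition}\label{tame}
Let $(a_n)\in N$ be a sequence in $\Gamma$ converging to $a\in\Gamma$, and put
$$K_n=\{x\in\Gamma:d(x,a_n)<1/n\}.$$
If $\xi<\omega_1$ and $B\ni a$ is a Borel set coded in $N_I[\bar g_\xi]$, then $B\cap K_n\neq\varnothing$ for almost all $n$.
\end{proposition}

\begin{proof}
We use induction on $\xi$. The initial and limit steps follow from Lemma \ref{reading}(1),(2). Let $\xi=\eta+1$, and take $s,B',T^y,F_t^y,r_t^y$ from Lemma \ref{reading}(3) with $V'=N_I$ and $x=a$. We work in $N[\bar g_\eta]$. In this proof, \emph{coded} means Borel with a code in $N_I[\bar g_\eta]$.

\begin{claim}
If $s\subseteq t\in T^a$, then there are a large family $\Y_t$ and $n_t\in\N$ such that for all $W\in\Y_t$ and $n\geqslant n_t$ some $y\in B'\cap K_n$ satisfies $t^\frown W\in T^y$.
\end{claim}

\begin{proof}[Proof of the claim]
Write $\X^y=\suc_{T^y}(t)$. Choose a coded set $B_0$ with $a\in B_0\subseteq\{y\in B':t\in T^y\}$ on which $r_t^y$ has a constant value $r$ and
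$$F^y_t=\{e_1(y),\dots,e_k(y)\}$$
for fixed coded maps $e_i\colon X\to C$.

We shrink $B_0$ further, keeping $a$ in it. If $e_i(a)\in N_I[\bar g_\eta]$, we arrange that $e_i$ is constant on $B_0$. Otherwise we call $i$ \emph{moving}, and use (F3) to arrange that $e_i(y)\notin N_I[\bar g_\eta]$ for all $y\in B_0\cap\Gamma$. Let $F$ be the set of values of the non-moving $e_i$, and put $P^y=\{e_i(y):i\text{ is moving}\}$. Then $\X^y$ is $(F\cup P^y,r)$-large for all $y\in B_0\cap\Gamma$.

By the inductive hypothesis there is $n_t$ such that $B_0\cap K_n\neq\varnothing$ for $n\geqslant n_t$. Fix such an $n$. Suppose that a coded set $B_1\subseteq B_0$ meets $K_n$, that $i$ is moving, and that $z\in C$. As $K_n$ is defined by a strict inequality, Lemma \ref{spread} shows that $e_i$ is not constant on $B_1\cap K_n$. So there is a clopen $U\not\ni z$ such that the coded set $B_1\cap e_i^{-1}[U]$ still meets $K_n$. By repeating this finitely many times, we can find $y\in B_0\cap K_n$ with $P^y$ disjoint from any given finite set.

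It follows that there are $y_1,y_2,\ldots\in B_0\cap K_n$ with pairwise disjoint sets $P^{y_j}$. By Lemma \ref{union}, the family
$$\mathcal Z_n=\bigcup\{\X^y:y\in B_0\cap K_n\}$$
is $(F,r+1)$-large. Note that $F$ and $r$ do not depend on $n$.

If $W\in(\X^a)^{(0)}$, then $\{y\in B_0:W\in(\X^y)^{(0)}\}$ is a coded set containing $a$. By the inductive hypothesis it meets almost all $K_n$. So $W\in\mathcal Z_n^{(0)}$ for almost all $n$. By Lemma \ref{intersection}, the family $\Y_t=\bigcap_{n\geqslant n_t}\mathcal Z_n$ is large, which proves the claim.
\end{proof}

Increasing the numbers $n_t$, we may assume that $n_t<n_{t'}$ whenever $t\subsetneq t'$. Let $S\leqslant T^a$ be any condition, and let $t_0$ be its stem. We build $S'\leqslant S$ with stem $t_0$ by recursion on its levels. To each node $t\supseteq t_0$ of $S'$ we attach points
$$y_{t,n}\in B'\cap K_n\quad(n_{t_0}\leqslant n<n_t)\qquad\text{such that}\qquad t\in T^{y_{t,n}}.$$
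No points are needed for $t=t_0$. Given $t$ and its points, put
$$\suc_{S'}(t)=\suc_S(t)\cap\Y_t\cap\bigcap_{n_{t_0}\leqslant n<n_t}\suc_{T^{y_{t,n}}}(t).$$
This is a finite intersection of large families, so it is large. Let $W$ belong to it and let $t'=t^\frown W$. For $n_{t_0}\leqslant n<n_t$ put $y_{t',n}=y_{t,n}$. For $n_t\leqslant n<n_{t'}$ choose $y_{t',n}$ by the claim.

Let $n\geqslant n_{t_0}$. Along any branch of $S'$, in any extension, the point $y_{t,n}$ is eventually defined and has a constant value $y$. The branch then lies in $[T^y]$. So $S'$ forces that for almost all $n$ there is $y\in B'\cap K_n$ with $g_\eta\in[T^y]$. Since $S$ was arbitrary, $T^a$ forces the same. Finally, $T^a$ belongs to the generic filter, and each such $y$ belongs to $B$.
\end{proof}

To pass from Borel sets to arbitrary algebras we need a canonical way of extending measures. It is obtained by iterating the classical extension by inner measure.

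\begin{lemma}\label{extension}
Let $\A\supseteq\C$ be a Boolean algebra with a fixed enumeration $(A_\alpha)$. One can assign to each positive measure $\rho$ on $\C$ a positive extension $\widehat\rho$ to $\A$ so that $\widehat{\rho+\sigma}=\widehat\rho+\widehat\sigma$. The assignment is absolute for transitive models of {\sf ZFC} containing $\A$, its enumeration and $\rho$.
\end{lemma}

\begin{proof}
Let $\A_\alpha$ be generated by $\C\cup\{A_\beta:\beta<\alpha\}$. At limit stages take unions. Given $\widehat\rho$ on $\A_\alpha$, put for $G,H\in\A_\alpha$
$$\widehat\rho\big((G\wedge A_\alpha)\vee(H\setminus A_\alpha)\big)=\lim_D\big(\widehat\rho(G\wedge D)+\widehat\rho(H\setminus D)\big),$$
where $D$ runs through the upward directed set $\{D\in\A_\alpha:D\leqslant A_\alpha\}$. Both terms are monotone in $D$, so the limit exists. It defines a positive measure on the product algebra $\A_\alpha\times\A_\alpha$, which vanishes if $G\wedge A_\alpha=0$ and $H\leqslant A_\alpha$. Hence the formula defines a measure on $\A_{\alpha+1}$. Taking $G=H$ shows that it extends the previous one. Additivity in $\rho$ and absoluteness follow by induction on $\alpha$.
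\end{proof}

\begin{theorem}\label{main}
Let $\kappa=\kappa^\omega>\omega_1$. There is a ccc extension in which
$$\nik=\cof(\MM)=\omega_1<\gr=\mathfrak c=\kappa.$$
\end{theorem}

\begin{proof}
The model is $N[\bar g_{\omega_1}]$. By (F2) it satisfies $\mathfrak c=\kappa$, and by Proposition \ref{nik-small} it satisfies $\nik=\cof(\MM)=\omega_1$. Let $\A$ be an infinite Boolean algebra of size less than $\kappa$ in this model. We show that $\A$ fails the Grothendieck property.

If $\st(\A)$ is scattered, it contains a non-trivial convergent sequence, and we are done. Otherwise we may assume that $\C$ is a subalgebra of $\A$. Up to isomorphism over $\C$, the algebra $\A$ and an enumeration of it are coded by a subset of a cardinal smaller than $\kappa$. By (F2) we may therefore assume that they belong to $N_I[\bar g_{\omega_1}]$, where $\omega_1\leqslant|I|<\kappa$. We use the preceding results for this $I$.

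For $x\in X$ let $\lambda_x$ be the image of $\lambda$ under $x$, and let $\widehat\lambda_x$ be its extension to $\A$ from Lemma \ref{extension}. For $x,y\in X$ we can write $\lambda_x=\sigma+\rho$ and $\lambda_y=\sigma+\rho'$ with positive measures satisfying $\|\rho\|=\|\rho'\|=d(x,y)$. Hence
\begin{equation}\label{lipschitz}
|\widehat\lambda_x(A)-\widehat\lambda_y(A)|\leqslant d(x,y)\quad\text{for all }A\in\A.
\end{equation}

In $N$ choose $a\in\Gamma$ and a sequence of points $a_n\in\Gamma(N_I[a])$ converging to $a$. Fix $A\in\A$ and $\eps>0$. By the absoluteness in Lemma \ref{extension}, the numbers $\widehat\lambda_x(A)$ for $x\in\Gamma$ are the values of a single $\Q_{\omega_1}$-name in $N_I$. By (F3) there is a Borel function $f$ with $f(x)=\widehat\lambda_x(A)$ for $x\in\Gamma$, whose code lies in $N_I[\bar g_\xi]$ for some $\xi<\omega_1$. By Proposition \ref{tame}, the set $\{x:|f(x)-f(a)|<\eps\}$ meets almost all $K_n$. Together with (\ref{lipschitz}) this gives
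$$|\widehat\lambda_{a_n}(A)-\widehat\lambda_a(A)|<\eps+1/n\quad\text{for almost all }n.$$
Thus the probability measures $\widehat\lambda_{a_n}$ converge weak* to $\widehat\lambda_a$.

The pairs of maps with disjoint ranges form an open subset of $X^2$. It is dense, because maps with finite range are dense in $X$. Each pair $(a,a_n)$ is Cohen over $N_I$, so $\lambda_{a_n}(a[C])=0$, whereas $\lambda_a(a[C])=1$. Hence $(\lambda_{a_n})$ does not converge weakly to $\lambda_a$. Restriction to $\C$ is a bounded linear operator, so $(\widehat\lambda_{a_n})$ does not converge weakly to $\widehat\lambda_a$ either.
\end{proof}

Taking $\kappa=\omega_2$ over a model of {\sf CH} and applying Theorem \ref{zfc}, we get a statement about all Banach spaces.

\begin{corollary}
It is consistent that there is a Boolean algebra of size $\omega_1$ with the Nikodym property, while every Grothendieck space of density at most $\omega_1$ is reflexive.
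\end{corollary}

\section{Final remarks}

The two properties behave differently for single algebras and for cardinals. The constructions in \cite{Tal, GW} keep the Nikodym property false by admitting only balanced sets. Theorem \ref{zfc} shows that, under its cofinality assumption, any such algebra yields another one, of no larger size, which has both properties. By Theorem \ref{main}, no similar transfer starting from the Nikodym property is provable.

The cofinality assumption was needed only to obtain a rich model, that is, to cover countable subsets of $\B_M$ by elements of $M$.

\begin{question}
Is $\gr=\vhs$, or at least $\nik\leqslant\gr$, provable in {\sf ZFC} alone? Does {\sf ZFC} prove that $\cof([\gr]^\omega)=\gr$?
\end{question}

In our model both cardinals take extreme values.

\begin{question}
Is $\omega_1<\nik<\gr<\mathfrak c$ consistent?
\end{question}

\end{document}
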